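# Subalgebra membership: a Hermann bound in the dimension, and PSPACE-completeness in one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kayser proved that membership in a polynomial subalgebra is EXPSPACE-complete, and PSPACE-complete for homogeneous generators. We strengthen both the upper and the lower bounds. If an algebra of dimension $r$ is generated by polynomials of degree at most $d$, then each of its elements $g$ is a polynomial of degree at most $d^{r-1}\deg g+(2d^{3r})^{2^r}$ in the generators. Consequently, membership is decidable in space $2^{O(r)}N^{O(1)}$ on inputs of length $N$. For a fixed number of variables and unary exponents, the upper bound drops from PSPACE to NC. With binary exponents, the problem is PSPACE-complete already for nine univariate generators, eight of which are monomials.

## 1. Introduction

Let $K$ be a field. The problem **AlgMem** asks, given $f_1,\dots,f_s,g\in K[x_1,\dots,x_n]$, whether $g$ lies in $A=K[f_1,\dots,f_s]$. Write
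$$d=\max_i\deg f_i,\qquad r=\dim A=\operatorname{trdeg}_K A\le\min(n,s).$$
If $r=0$ then $A=K$, so we assume $r\ge1$. For $g\in A$, the *certification degree* $\delta(g)$ is the least degree of a polynomial $p$ with $g=p(f_1,\dots,f_s)$.

Polynomials are given by their nonzero terms, and $N$ is the input length. Exponents are in binary unless stated otherwise. As in [Ka], algorithms work over a fixed *well-endowed* field, such as $\mathbb Q$ or a finite field. We use only one consequence of this hypothesis: iterated matrix products and matrix ranks over $K$ are computable in logspace-uniform NC [BCP, Mu]. All reductions are logspace many-one reductions. A *binomial* is a difference of two monomials.

### Previous results

The best general results I know are due to Kayser [Ka], who builds on Mayr–Meyer [MM] and Mayr [Ma].

* AlgMem is EXPSPACE-complete, and it is PSPACE-complete for homogeneous generators (Theorem 1.1).
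* For fixed $n$ it is in PSPACE (Theorem 3.3) and NP-hard (Theorem 5.2). The analysis in Theorem 3.3 gives space $2^{O(n)}N^{O(1)}$ in general.
* The certification degree satisfies (Corollary 3.4)
$$\delta(g)\le \deg g+\Big(\big(\tfrac12d^{2s^2}+d\big)^{2^n}+1\Big)^{(n+s)^2+1}(\deg g)^{n+s}.$$

In Remarks 3.5 and 4.5, Kayser asks for analogues of Hermann's bound and of the dimension-dependent bounds for ideals. The related problem of deciding whether $g$ is *integral* over $A$ was recently placed in the counting hierarchy [AHPS]. That result does not decide membership.

### New results

**Theorem 1.** Over any field, every nonzero $g\in A$ satisfies
$$\delta(g)\le d^{\,r-1}\deg g+(2d^{3r})^{2^r}.$$

This bound is linear in $\deg g$ and independent of $n$ and $s$. For fixed $r$ it is polynomial in $d$.

The coefficient $d^{r-1}$, familiar from the degree bound for inverses of automorphisms [BCW], is optimal. Indeed, take $f_1=x_1$ and $f_i=x_i-x_{i-1}^d$ for $2\le i\le r$. The unique certificate of $x_r^m$ has degree $d^{r-1}m$. The additive term must be doubly exponential in $r$, by [Ka, Theorem 4.4].

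**Theorem 2.** Over a well-endowed field, AlgMem is decidable in space $2^{O(r)}N^{O(1)}$, without $r$ being given. It is not decidable in space $2^{o(r)}N^{O(1)}$.

In particular, polynomial space suffices when $r=O(\log N)$, however many variables and generators there are.

**Theorem 3.** Let exponents be written in unary, and fix $c\ge1$.

* **(a)** Over a well-endowed field, AlgMem with $n\le c$ is in NC.
* **(b)** Over $\mathbb Q$, AlgMem with $r\le c$ and arbitrary $n,s$ is logspace equivalent to solvability of linear systems over $\mathbb Q$. In particular it is in $\mathrm{NC}^2$. The equivalence already holds for $n=1$.
* **(c)** Over a finite field, AlgMem with $r\le c$ is decidable in randomized polynomial time with bounded error.

Since $\mathrm{NC}\ne\mathrm{PSPACE}$, part (a) is an unconditional improvement of the previous bound.

**Theorem 4.** Over every field, the following hold for instances whose coefficients are all $\pm1$.

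* **(a)** It is PSPACE-complete to decide whether
$$z^b\in K[z^{a_1},\dots,z^{a_8},f(z)],$$
even if the number of terms of $f$ is bounded by a suitable absolute constant.
* **(b)** Homogeneous AlgMem is PSPACE-complete in two variables, even if $g$ is a monomial and the generators are a suitable constant number of monomials and binomials.
* **(c)** AlgMem is EXPSPACE-complete for $d=2$ and $\deg g=1$. Homogeneous AlgMem is PSPACE-complete for $d=2$. Both statements also hold with unary exponents.

These restrictions lie next to easier cases. If $f$ in (a) is a monomial too, the problem is an integer program in nine unknowns and lies in P [Le]. The homogeneous problem in one variable lies in NP [Ka, Theorem 5.2]. Over $\mathbb Q$, the case $d=1$ lies in P: one tests whether the derivatives of $g$ vanish along the common kernel of the linear parts of the $f_i$.

Kayser also asks whether membership in the initial algebra is decidable [Ka, §5.1]. We answer this for the degree-lexicographic order.

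**Corollary 5.** Over a well-endowed field, deciding whether $x^\alpha\in\operatorname{in}_{\rm deglex}(A)$ is EXPSPACE-complete. It can be done in space $2^{O(r)}N^{O(1)}$.

I do not claim that the number nine, or the constants in the additive term of Theorem 1, are optimal.

Throughout, $f_0=1$ and $V=\operatorname{span}_K(f_0,\dots,f_s)$. We write $V^k$ for the span of all products of $k$ elements of $V$. Thus $\delta(g)\le k$ if and only if $g\in V^k$.

## 2. A bound on saturation exponents

Call a matrix $G$ over a polynomial ring *graded* if there are integers $\alpha_i,\beta_j$ such that each $G_{ij}$ is zero or homogeneous of degree $\beta_j-\alpha_i$. All minors of a graded matrix are homogeneous.

The following lemma adapts Hermann's elimination method [He]. The device of choosing a minor of least valuation also appears in Aschenbrenner's work over the integers [As].

**Lemma 6.** Let $K$ be infinite, let $P=K[t,y_1,\dots,y_r]$ with $r\ge0$, and let $a,D\ge1$. Let $G$ be a graded matrix over $P$ with at most $a$ rows and with entries of degree at most $D$. Let $M$ be the module generated by its columns. If a polynomial vector $v$ satisfies $t^kv\in M$ for some $k$, then
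$$t^Cv\in M,\qquad\text{where } C=(2aD)^{2^r}.$$

*Proof.* We use induction on $r$. Let $\rho$ be the rank of $G$. The case $\rho=0$ is trivial. Otherwise choose $\rho$ independent rows. Projection to these rows is injective on the column space of $G$ over $\operatorname{Frac}P$, and this space contains $v$. We may therefore delete the other rows.

Among the nonzero maximal minors, choose one, $\Delta$, with the least order $\mu$ of divisibility by $t$. After permuting columns, write
$$G=(B\mid B'),\qquad \det B=\Delta=t^\mu u,\qquad t\nmid u.$$
Then $\mu\le aD\le C$, and $\Delta P^\rho\subseteq M$ by the adjugate formula. If $u$ is constant, we are done. This covers the case $r=0$.

Otherwise let $h=\deg u\le aD$. The form $u(0,y)$ is nonzero. After a linear change of the $y_i$, the coefficient of $y_r^h$ in $u$ is a nonzero constant. So we can divide by $u$ with remainder in the variable $y_r$. Since $t^\mu uP^\rho\subseteq M$, we may replace $v$ by its remainder and $k$ by $\max(k,\mu)$. Thus we assume $\deg_{y_r}v<h$.

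Write $t^kv=Bw+B'w'$. By Cramer's rule, the entries of $E=\operatorname{adj}(B)B'$ are maximal minors of $G$ up to sign. Hence $t^{-\mu}E$ is a polynomial matrix, and
$$uB'=B\,(t^{-\mu}E).$$
This identity lets us replace $w'$ by its remainder modulo $u$, at the cost of changing $w$. So we assume $\deg_{y_r}w'<h$. In the equation
$$\Delta w=t^k\operatorname{adj}(B)v-Ew',$$
the right side has $y_r$-degree less than $aD+h$, while $\deg_{y_r}\Delta=h$. Therefore $\deg_{y_r}w<aD$.

For $j\ge0$, consider the equation $Gz=t^jv$ in an unknown vector $z$ with $\deg_{y_r}z<aD$. Comparing coefficients of $y_r^\ell$ for $0\le\ell<aD+D$ turns it into a system
$$G^*z^*=t^jv^*$$
over $K[t,y_1,\dots,y_{r-1}]$, where $G^*$ and $v^*$ do not depend on $j$. The entry of $G^*$ in row $(i,\ell)$ and column $(i',\ell')$ is the coefficient of $y_r^{\ell-\ell'}$ in $G_{ii'}$. So $G^*$ is graded, its entries have degree at most $D$, and it has at most $a(a+1)D\le2a^2D$ rows.

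We have shown that this system is solvable for $j=k$. By induction it is solvable for $j=(4a^2D^2)^{2^{r-1}}=C$. ∎

## 3. Proof of Theorem 1

We use three classical facts.

* **Perron's theorem** [Pł, Theorem 1.1]. Nonconstant polynomials $F_1,\dots,F_{r+1}\in K[x_1,\dots,x_r]$ of degrees $d_i$ satisfy a nonzero polynomial relation of weighted degree at most $d_1\cdots d_{r+1}$, where the $i$-th variable has weight $d_i$.
* **Degree and codimension** [EH]. An irreducible nondegenerate projective variety over an algebraically closed field has degree at least its codimension plus one.
* **The conductor formula** [HS, §12.1]. Let $P$ be a normal domain. Let $\eta$ be integral over $P$ and separable over $\operatorname{Frac}P$, with minimal polynomial $\Phi$. Then $\Phi'(\eta)\,\xi\in P[\eta]$ for every $\xi\in(\operatorname{Frac}P)(\eta)$ that is integral over $P$.

We also need a standard reduction of the number of variables.

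**Lemma 7.** If $K$ is algebraically closed, then some substitution of affine-linear polynomials in $r$ variables for $x_1,\dots,x_n$ is injective on $A$.

*Proof.* The dominant map $\pi:\mathbb A^n\to\operatorname{Spec}A$ has a nonempty fibre $Z$ of dimension $n-r$. A general affine $r$-plane $\Lambda$ through a point of $Z$ meets $Z$ in a finite nonempty set. By the fibre dimension theorem, the closure of $\pi(\Lambda)$ has dimension $r$. As $A$ is a domain of dimension $r$, the map $A\to K[\Lambda]$ is injective. ∎

Extending $K$ changes neither $r$ nor the linear conditions $g\in V^k$. The substitution in Lemma 7 preserves $\delta$ and does not increase degrees. We may therefore assume that $K$ is algebraically closed and that $n=r$. We may also assume that $g$ is nonconstant.

Put $L=\operatorname{Frac}A$ and
$$R=\bigoplus_{k\ge0}V^kt^k\subseteq A[t].$$
This is a graded domain of dimension $r+1$, generated in degree one, with fraction field $L(t)$. We have $\delta(g)\le k$ exactly when $gt^k\in R$.

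**Step 1: a separable Noether normalization containing $t$.** Choose general $y_1,\dots,y_r\in V$. Since $R/tR$ has dimension $r$, the elements $t,ty_1,\dots,ty_r$ form a homogeneous system of parameters. Hence $R$ is a finite module over the polynomial ring
$$P=K[t,ty_1,\dots,ty_r].$$

Since $K$ is perfect, $\Omega_{L/K}$ has dimension $r$ over $L$. It is spanned by the differentials of elements of $V$. The differentials of the general elements $y_i$ therefore form a basis, so $L/K(y)$ is finite and separable. Let $e$ be its degree. By the primitive element theorem, $L=K(y)(\theta)$ for some $\theta\in V$.

The $P$-module $R$ has rank $e$. Thus $\dim_KV^k=ek^r/r!+O(k^{r-1})$, and $\operatorname{Proj}R$ has degree $e$. On the other hand, $V^k$ consists of polynomials of degree at most $kd$ in $r$ variables. Hence
$$e\le d^r.\tag{1}$$

**Step 2: embedding $R$ in a free module.** The inequality between degree and codimension gives $\dim_KV\le e+r$. So $R$ is generated as a $P$-algebra by at most $e-1$ elements of degree one. Since $P$ is normal, each of them satisfies a monic equation over $P$ of degree at most $e$. Consequently $R$ is generated as a $P$-module by homogeneous elements of degree at most $(e-1)^2$.

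Let $\eta=t\theta$, and let $\Phi\in P[Z]$ be its minimal polynomial. It generates the kernel of the graded map $P[Z]\to R$, $Z\mapsto\eta$, so it is homogeneous of degree $e$. By separability, $\gamma=\Phi'(\eta)$ is nonzero. It is homogeneous of degree $e-1$. The conductor formula gives
$$M:=\gamma R\ \subseteq\ P[\eta]=\bigoplus_{i=0}^{e-1}P\eta^i.$$
The module $M$ has homogeneous generators of degree at most $(e-1)^2+(e-1)\le e^2$. It is therefore generated by the columns of a graded matrix with $e$ rows and entries of degree at most $e^2$. Lemma 6 applies to it with
$$C=(2e^3)^{2^r}.\tag{2}$$

**Step 3: for $m=d^{r-1}\deg g$, the element $gt^m$ is integral over $P$.** Put $d_i=\deg y_i\le d$. Perron's theorem gives a nonzero $Q\in K[Y_1,\dots,Y_r,Z]$ with $Q(y,g)=0$, whose total degree in $Y$ is at most
$$\frac{d_1\cdots d_r\deg g}{\min_i d_i}\le m.$$

Setting $t=1$ in Step 1 shows that $A$ is finite over $K[y]$. So the monic minimal polynomial of $g$ over $K(y)$ lies in $K[Y][Z]$, and it divides $Q$ in that ring. Hence there is an equation
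$$g^\ell+a_1(y)g^{\ell-1}+\dots+a_\ell(y)=0,\qquad \deg a_j\le m.$$
Multiply it by $t^{m\ell}$. Since $t^{mj}a_j(y)\in P$ for all $j\ge1$, the result is an integral equation for $gt^m$ over $P$.

**Step 4: conclusion.** By Step 3 and the conductor formula, $v=\gamma gt^m$ lies in the free module $P[\eta]$. Because $g\in A$, we have $gt^{m+k}\in R$ for large $k$, that is, $t^kv\in M$. Lemma 6 gives $t^Cv\in M=\gamma R$. Cancelling $\gamma$ yields $gt^{m+C}\in R$. By (1) and (2),
$$\delta(g)\le m+C\le d^{r-1}\deg g+(2d^{3r})^{2^r}.\qquad∎$$

## 4. Algorithms

A polynomial degree bound does not immediately give a polynomial-size linear system, because a certificate of degree $k$ has $\binom{k+s}{s}$ possible terms. We therefore work with a basis of $V^k$.

**Lemma 8.** Let $K$ be well-endowed, let $k\ge\deg g$ be a power of two, and put $H=(kd+1)^n$. Uniform circuits of size $(NH)^{O(1)}$ and depth $(\log NH)^{O(1)}$ can compute a basis of $V^k$ and decide whether $g\in V^k$. In particular, these tasks can be done in working space $(N+\log H)^{O(1)}$.

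*Proof.* A word over $\{0,\dots,s\}$ represents the corresponding product of the $f_i$. Suppose we are given a list of words of length at most $k$. The coefficient vectors of their products have length at most $H$ and are computed by iterated matrix multiplication. We select a basis of their span by keeping each word whose vector increases the rank of the preceding vectors. All these ranks are computed in parallel.

First select a basis of $V$. Given at most $H$ words representing a basis of $V^{2^j}$, concatenate all pairs and select a basis again. This gives a basis of $V^{2^{j+1}}$. Only words are passed between rounds, so coefficient lengths stay polynomial in $NH$.

After $\log_2k\le\log_2H$ rounds we have a basis of $V^k$. One further rank comparison tests $g$. The space bound follows by depth-first evaluation of the circuit. ∎

### The upper bound in Theorem 2

We first compute $r$ in polynomial space. Every algebraically dependent subfamily of the $f_i$ satisfies a relation of degree at most $d^s$. To see this, take a minimal dependent subfamily. Either it is a single constant, or Lemma 7 and Perron's theorem apply to it over $\overline K$.

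Let $k$ be the least power of two with $k\ge d^s$. A subfamily of size $\ell$ is then independent if and only if its space $V^k$ has dimension $\binom{k+\ell}{\ell}$. Lemma 8 tests this in polynomial space. Trying all subfamilies gives $r$.

Now let $k$ be the least power of two above the bound in Theorem 1. Then $g\in A$ if and only if $g\in V^k$. Since $d$ and $\deg g$ are at most $2^N$, we have $\log H=O(nr2^rN)$. Lemma 8 gives the asserted space bound. The lower bound is proved in §5.1.

### Proof of Theorem 3

With unary exponents, $d$ and $\deg g$ are at most $N$. By Theorem 1, there is a power of two $k=N^{O(1)}$, with $k\ge N$, such that $g\in A\iff g\in V^k$ for all instances with $r\le c$ and degrees at most $N$.

**(a)** If $n\le c$, then $H=N^{O(1)}$. Apply Lemma 8.

**(b)** *Reducing the number of variables.* We combine the Jacobian method of [BMS] with evaluation at prime powers as in [GK]. Let $p_j$ be the $j$-th prime and let $T=(c+1)!\,N^{c+1}$. For $I\subseteq\{1,\dots,n\}$ with $|I|\le c+1$, and for $0\le\tau<T$, let $\phi_{I,\tau}$ fix $x_j$ for $j\in I$ and send $x_j$ to $p_j^\tau$ for $j\notin I$.

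We claim that one of these maps is injective on $A[g]$. Let $\rho=\dim A[g]\le c+1$. By the Jacobian criterion, the Jacobian matrix of $f_1,\dots,f_s,g$ has a nonzero $\rho\times\rho$ minor $J$. Let $I$ index the variables of differentiation in this minor.

The polynomial $J$ has at most $T$ terms. Distinct monomials in the variables outside $I$ take distinct values at the primes. By the Vandermonde determinant, $\phi_{I,\tau}(J)\ne0$ for some $\tau<T$. This is a Jacobian minor of the substituted polynomials, so $\phi_{I,\tau}(A[g])$ has dimension $\rho$. Every proper quotient of the domain $A[g]$ has smaller dimension, which proves the claim.

It follows that $g\in A$ if and only if $\phi_{I,\tau}(g)\in\phi_{I,\tau}(A)$ for all of the polynomially many pairs $(I,\tau)$.

*Forming a linear system.* Consider one of the resulting instances, in at most $c+1$ variables, and clear its denominators. Let $G$ be the coefficient matrix of
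$$\Big(\sum_{i=0}^s f_i(x)f_i(x')\Big)^k,$$
with rows indexed by the monomials of degree at most $kN$ in $x$, and columns by those in $x'$. Then
$$G=\sum_{w\in\{0,\dots,s\}^k}v_wv_w^{\mathsf T},$$
where $v_w$ is the coefficient vector of the product represented by $w$.

Since $u^{\mathsf T}Gu=\sum_w(v_w^{\mathsf T}u)^2$, the kernel of the symmetric matrix $G$ is the orthogonal complement of $V^k$. Its image is therefore $V^k$. (A similar use of positivity appears in [AJS].) So membership is equivalent to solvability of $Gu=g$.

We combine the systems for all pairs $(I,\tau)$ block-diagonally. The reduction runs in logspace, because iterated multiplication of integers does [HAB]. By Kronecker substitution, so does iterated multiplication of dense integer polynomials in a fixed number of variables.

*The converse reduction.* Identify $v\in\mathbb Q^a$ with the polynomial $\sum_{i=0}^{a-1}v_iz^{a+i}$. A product of two or more such polynomials is divisible by $z^{2a}$. Hence a vector lies in the algebra generated by some given vectors if and only if it lies in their linear span.

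**(c)** By Lemma 7, the space $V^k+Kg$ has dimension at most $H'=(kd+1)^c+1$. Let $b_1,\dots,b_h$ be a basis. Then $\det(b_i(\xi_j))_{i,j\le h}$ is a nonzero polynomial of degree at most $H'kd$ in the coordinates of the points $\xi_j$.

Choose $H'$ random points over an extension field of polynomial size with at least $4H'kd$ elements. By the Schwartz–Zippel lemma, evaluation at these points preserves linear independence in $V^k+Kg$ with probability at least $3/4$. Now run the procedure of Lemma 8 with evaluation vectors in place of coefficient vectors. ∎

## 5. Hardness

The instances in Theorem 4 are defined over the prime field, and membership is unaffected by field extension. So the upper bounds follow from Theorem 2 and, for the homogeneous part of (c), from [Ka, Theorem 1.1]. It remains to prove hardness.

We use a module version of the grading argument in [Ka, Theorem 4.1]. Let $S$ be a polynomial ring, and let $h_1,h_2,\dots$ be linear forms over $S$ in some additional *state variables*. Grade by degree in the state variables. Then
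$$\text{the degree-one part of } S[h_1,h_2,\dots]\text{ is }\textstyle\sum_jSh_j.\tag{3}$$

### 5.1 Quadratic generators and exponential space

An instance of the word problem for commutative semigroups consists of relations $u_j=v_j$ and two words $u,v$ over letters $x_1,\dots,x_n$. It asks whether $u=v$ follows from the relations and commutativity. Over any field, this is equivalent to $u-v\in(u_j-v_j)_j$ in $S=K[x]$. Mayr and Meyer [MM] proved that the problem is EXPSPACE-complete. They also proved that, for some $\varepsilon>0$, every algorithm for it needs space $2^{\varepsilon\lambda}$ for infinitely many input lengths $\lambda$.

We may assume that $u$ and $v$ are different words. Introduce a state variable $q_w$ for every prefix $w$ of a word in the instance, including the empty prefix. Let $A$ be generated by

* the letters $x_i$,
* the binomials $q_{wx_i}-x_iq_w$, whenever $wx_i$ is such a prefix, and
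* the binomials $q_{u_j}-q_{v_j}$.

Consider the $S$-linear map $\bigoplus_wSq_w\to S$ given by $q_w\mapsto w$. Modulo the generators of the second kind, $q_w\equiv wq_\emptyset$. These generators therefore span its kernel. By (3),
$$q_u-q_v\in A\iff u-v\in(u_j-v_j)_j.$$
This proves the first statement of Theorem 4(c).

The new instance has length $\lambda^{O(1)}$ and $O(\lambda)$ variables, so $r=O(\lambda)$. An algorithm using space $2^{o(r)}N^{O(1)}$ would solve the word problem in space $2^{o(\lambda)}$. This completes the proof of Theorem 2. ∎

### 5.2 A fixed machine with two bounded counters

The simulations in this subsection use standard ideas about queues and bounded counters; compare [FJ]. We give the details because we need the number of rules to be constant.

Fix a deterministic one-tape Turing machine that accepts a PSPACE-complete language in polynomial space. On a given input, write its configurations $C_0,C_1,\dots$ as words of a common polynomial length $\ell$, with the state attached to the scanned cell. Let a halting configuration repeat forever. The sequence
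$$a_0a_1a_2\cdots=\#C_0\#C_1\#\cdots$$
satisfies $a_{i+\ell+1}=\chi(a_{i-1},a_i,a_{i+1})$ for all $i\ge1$, with a fixed function $\chi$. Take the alphabet to be $\{0,\dots,b-1\}$, where $b$ is a power of two.

Store $(a_{i-1},a_i)$ in a finite control and $a_{i+1}\cdots a_{i+\ell}$ in a queue. This gives a fixed deterministic *queue machine*. Its transition $(p,a)\to(p',a')$ removes the first symbol $a$, appends $a'$, and changes the state from $p$ to $p'$. When it removes a symbol carrying the accepting state of the Turing machine, it enters a terminal state $\mathrm{acc}$. Its initial configuration is computable in logspace. So it is PSPACE-hard to decide whether it reaches $\mathrm{acc}$.

Put $M=b^\ell$, and read the queue as an integer in $[0,M)$, with the first symbol most significant. Define a counter machine whose state set $Q$ contains two states $p,p^+$ for each state $p$ of the queue machine. Its configurations are the triples $(q,i,j)\in Q\times\{0,\dots,M\}^2$. Its rules are
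$$\begin{array}{ll}
(p,i,0)\to((p')^+,\,i-aM/b,\,a') &\text{if } aM/b\le i<(a+1)M/b,\\
(p^+,i,j)\to(p^+,\,i-1,\,j+b)&\text{if } i\ge1,\ j\le M-b,\\
(p^+,0,j)\to(p,0,j),&\\
(p,i,j)\to(p,\,i+1,\,j-1)&\text{if } j\ge1,\ i\le M-1,\ p\ne\mathrm{acc}.
\end{array}$$
There is one rule of the first kind for each transition $(p,a)\to(p',a')$.

At most one rule applies to any configuration, and none applies in the state $\mathrm{acc}$. The first three kinds of rule put the next queue content $b(i-aM/b)+a'$ into the second counter. The fourth moves it back to the first counter. So the counter machine reaches $\mathrm{acc}$ exactly when the queue machine does. The numbers of states and rules do not depend on the input.

### 5.3 Encoding by binomials

Let $S=K[x_1,x_2,x_3,x_4]$. Give $x_1,x_2$ bidegree $(1,0)$ and $x_3,x_4$ bidegree $(0,1)$. Treat the elements of $Q$ as state variables of bidegree $(0,0)$, and put $E=\bigoplus_{q\in Q}Sq$. Identify the configuration $(q,i,j)$ with the monomial
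$$q\,x_1^ix_2^{M-i}x_3^jx_4^{M-j}.$$
The configurations form a basis of $E_{(M,M)}$. Let $c_0$ be the initial configuration.

Each rule translates a rectangle of counter values in one state onto a rectangle in some state. Associate with a state $q$ and a rectangle $[i_0,i_1]\times[j_0,j_1]$ the monomial
$$q\,x_1^{i_0}x_2^{M-i_1}x_3^{j_0}x_4^{M-j_1}.$$
Associate with a rule the difference of the monomials of its source and its target. This binomial is bihomogeneous. Its multiples of bidegree $(M,M)$ by monomials of $S$ are exactly the differences $c-c'$, where $c\to c'$ is a step by that rule.

Let $h_0,\dots,h_{k-1}$ be these binomials together with the variable $\mathrm{acc}$. Here $k$ is an absolute constant. We claim that
$$c_0\in\textstyle\sum_jSh_j\iff\text{the machine reaches }\mathrm{acc}.\tag{4}$$

An accepting run expresses $c_0$ as a telescoping sum, which proves one direction. For the other, define a linear functional on $E_{(M,M)}$ that is $0$ on configurations whose run reaches $\mathrm{acc}$, and $1$ on all other configurations. By determinism it vanishes on every difference $c-c'$ with $c\to c'$. It also vanishes on every configuration with state $\mathrm{acc}$. So it vanishes on the part of $\sum_jSh_j$ of bidegree $(M,M)$. This proves (4).

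Let $\mathfrak m$ denote the ideal generated by all variables of the polynomial ring under discussion. Put
$$A_1=K[x_1,x_2,x_3,x_4,h_0,\dots,h_{k-1}],\qquad g_1=c_0.$$
The generators of $A_1$ are homogeneous. By (3) and (4), the following holds for $\iota=1$:

> **(∗)** If the machine accepts, then $g_\iota\in A_\iota$. Otherwise $g_\iota\notin A_\iota+\mathfrak m^{m+1}$ for every $m\ge\deg g_\iota$.

### 5.4 Nine generators

Number the states $q_0,\dots,q_{|Q|-1}$, and define an $S$-linear map $\sigma:E\to S$ by
$$\sigma(q_\nu)=x_1^{\nu(M+1)}x_2^{(|Q|-1-\nu)(M+1)}.$$
It shifts all bidegrees by the same amount. It is injective on $E_{(M,M)}$, because the exponent $\nu(M+1)+i$ determines $\nu$ and $i$. Let $I$ be the homogeneous ideal $(\sigma(h_0),\dots,\sigma(h_{k-1}))$. Taking bihomogeneous components and using (4), we see that $\sigma(c_0)\in I$ if and only if the machine accepts.

We now pack the generators of $I$ into one polynomial, in the spirit of the ideals in [Mc]. With new variables $t,u,v$, put
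$$F=\sum_{j=0}^{k-1}\sigma(h_j)\,u^jv^{k-1-j},$$
$$A_2=K[x_1,x_2,x_3,x_4,\,u,\,v,\,tu^k,\,tv^k,\,tF],\qquad g_2=t(uv)^{k-1}\sigma(c_0).$$
The part of $A_2$ of degree one in $t$ is $t\cdot(u^k,v^k,F)\,S[u,v]$.

We verify (∗) for $\iota=2$. If the machine accepts, write $\sigma(c_0)=\sum_js_j\sigma(h_j)$ with $s_j\in S$. Then
$$F\cdot\sum_js_ju^{k-1-j}v^j\equiv(uv)^{k-1}\sigma(c_0)\pmod{(u^k,v^k)},$$
since every cross term is divisible by $u^k$ or $v^k$. So $g_2\in A_2$.

Conversely, suppose that $g_2\in A_2+\mathfrak m^{m+1}$ with $m\ge\deg g_2$. Extract the coefficient of $t(uv)^{k-1}$. For an element of $A_2$, this coefficient lies in $I$. For an element of $\mathfrak m^{m+1}$, all its terms have degree greater than $\deg\sigma(c_0)$. As $I$ is homogeneous, $\sigma(c_0)\in I$, and the machine accepts.

### 5.5 One or two variables

We use a Kronecker substitution with a large common shift. The shift keeps monomials of arbitrarily high degree from colliding with those of low degree.

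**Lemma 9.** Let $B>m\ge1$ be integers and let $W=B^n$. The homomorphisms on $K[x_1,\dots,x_n]$ given by
$$\phi(x_i)=z^{W+B^{i-1}},\qquad \psi(x_i)=z^{B^{i-1}}w^{W-B^{i-1}}$$
have kernels contained in $\mathfrak m^{m+1}$.

*Proof.* Put $[\alpha]=\sum_i\alpha_iB^{i-1}$. If $|\alpha|\le m$, then $[\alpha]<W$, and $[\alpha]$ determines $\alpha$ among such vectors.

The exponent of $\phi(x^\alpha)$ is $|\alpha|W+[\alpha]$. It is less than $(m+1)W$ exactly when $|\alpha|\le m$, and in that case it determines $\alpha$. The monomial $\psi(x^\alpha)$ determines both $|\alpha|$ and $[\alpha]$. So under either map, a monomial of degree at most $m$ shares its image with no other monomial. It therefore cannot occur in an element of the kernel. ∎

*Proof of Theorem 4(a) and (b).* Choose $m$ at least the degree of $g_\iota$ and of every generator of $A_\iota$, and a power of two $B>m$, both with $O(\ell)$ bits. Apply Lemma 9 to all variables of the instance. If $\phi(g_\iota)\in\phi(A_\iota)$, then
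$$g_\iota\in A_\iota+\ker\phi\subseteq A_\iota+\mathfrak m^{m+1}.$$
By (∗), it follows that $\phi(g_\iota)\in\phi(A_\iota)$ if and only if the machine accepts. The same holds for $\psi$.

The algebra $\phi(A_2)$ is generated by eight monomials and one polynomial with at most $2k$ terms, and $\phi(g_2)$ is a monomial. This is the form required in (a).

The algebra $\psi(A_1)\subseteq K[z,w]$ is generated by $k+4$ monomials and homogeneous binomials, and $\psi(g_1)$ is a monomial. This is the form required in (b).

In both cases the number of variables before substitution is constant. Every exponent is therefore obtained from $M$, $B$ and the initial queue content by a constant number of arithmetic operations. So the reductions run in logspace. ∎

*Proof of the homogeneous part of Theorem 4(c).* Store the queue of §5.2 in a circular array. Use variables $x_{i,a}$ and state variables $q_{p,i}$, where $i\in\mathbb Z/\ell$. As generators take all $x_{i,a}$, all $q_{\mathrm{acc},i}$, and the quadratic forms
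$$q_{p,i}\,x_{i,a}-q_{p',i+1}\,x_{i,a'}$$
for all $i$ and all transitions $(p,a)\to(p',a')$.

Give $x_{i,a}$ the $i$-th unit vector as its multidegree. The monomials of multidegree $(1,\dots,1)$ that are linear in the state variables are $q_{p,i}\prod_jx_{j,w_j}$. Such a monomial represents the configuration with state $p$ whose queue is $w$, read cyclically from position $i$. The telescoping sum and the functional used for (4) apply unchanged. By (3), the initial configuration lies in the algebra if and only if the machine accepts. ∎

## 6. Proof of Corollary 5

The leading monomials of elements of $A$ form a monoid. So $x^\alpha\in\operatorname{in}(A)$ if and only if $x^\alpha$ is the leading monomial of some $h\in A$. For the degree-lexicographic order, such an $h$ has degree $|\alpha|$. By Theorem 1 it lies in $V^k$, where $k$ is the least power of two above $d^{r-1}|\alpha|+(2d^{3r})^{2^r}$.

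Consider the coefficient matrix of a basis of $V^k$. An element with leading monomial $x^\alpha$ exists exactly when the submatrix for the monomials $\succeq x^\alpha$ has larger rank than the submatrix for the monomials $\succ x^\alpha$. Appending this rank comparison to the circuit of Lemma 8 gives the space bound $2^{O(r)}N^{O(1)}$.

For hardness, take the algebra of §5.1 and make $q_u\succ q_v$ the two smallest variables. A monic element of $A$ with leading monomial $q_u$ has the form $q_u+\beta q_v+\beta'$ with $\beta,\beta'\in K$. By (3), $q_u+\beta q_v$ is then an $S$-linear combination of the binomial generators. It therefore vanishes when every variable is set to $1$, so $\beta=-1$. Hence $q_u\in\operatorname{in}(A)$ if and only if $q_u-q_v\in A$, which is EXPSPACE-hard to decide. ∎
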